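\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\bfG}{\mathbf G}\newcommand{\bfB}{\mathbf B}\newcommand{\bfT}{\mathbf T}
\newcommand{\bfU}{\mathbf U}\newcommand{\bfN}{\mathbf N}\newcommand{\bfS}{\mathbf S}
\newcommand{\bfx}{\mathbf x}\newcommand{\bfz}{\mathbf z}\newcommand{\bfo}{\mathbf o}
\newcommand{\caG}{\mathcal G}\newcommand{\caT}{\mathcal T}\newcommand{\caO}{\mathcal O}
\newcommand{\caA}{\mathcal A}
\newcommand{\bW}{\mathbb W}\newcommand{\bZ}{\mathbb Z}\newcommand{\bR}{\mathbb R}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ind}{Ind}

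\title{A short proof of the decomposition of $p$-adic Coxeter orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, case-free proof that the $p$-adic Deligne--Lusztig space attached to a Coxeter element and a basic element is a disjoint union of translates of its integral analogue. The proof treats all unramified groups and all Coxeter elements at once. Its main step is a norm estimate in a single lowest weight representation. We also show that twisted Coxeter elements are convex, as conjectured by Nie, Tan and Yu, which yields the required form of Steinberg's cross section.
\end{abstract}

\maketitle

\section{Introduction}

To an unramified reductive group $\bfG$ over a non-archimedean local field $k$, Ivanov \cite{Iva23a} attached $p$-adic Deligne--Lusztig spaces $X_w(b)$ and covers $\dot X_{\dot w}(b)$. A priori these are only sheaves. When $w$ is Coxeter and $b$ is basic, they break up into translates of one affine scheme, defined in terms of a parahoric subgroup. This fact underlies the study of their cohomology. It was proved by Chan and Ivanov \cite{CI23} for $\mathbf{GL}_n$, by Ivanov \cite[Theorem~1.1]{Iva23b} for classical groups, and by Nie \cite[Theorem~0.9]{Nie23} in general. The purpose of this note is to give a simpler proof.

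\subsection{Setup}\label{sec:setup}
Write $\breve k$ for the completed maximal unramified extension of $k$ and $\sigma$ for its Frobenius. Fix a maximal torus and a Borel subgroup $\bfT\subseteq\bfB$ of $\bfG$, both defined over $k$. Let $\bfU,\bfU^-$ be the unipotent radicals of $\bfB$ and of its opposite, $\bfN$ the normalizer of $\bfT$, and $W$ the Weyl group. Let $c\in W$ be a \emph{Coxeter element}, that is, a product of simple reflections, one from each $\sigma$-orbit.

We use the loop functors $L$ and $L^+$, recalled in Section~\ref{sec:loops}. For $b\in\bfG(\breve k)$ and a lift $\dot c\in\bfN(\breve k)$ of $c$, the space $X_c(b)\subseteq L(\bfG/\bfB)$ consists of the points $h$ for which $(h,b\sigma(h))$ lies in the loop space of the $\bfG$-orbit of $(\bfB,\dot c\bfB)$. Replacing $\bfB$ by $\bfU$ defines $\dot X_{\dot c}(b)\subseteq L(\bfG/\bfU)$.

Except in Corollary~\ref{cor:schemes}, we assume that \emph{$b$ is a lift of $c$}, and we put
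\[
F=\Ad(b)\circ\sigma,\qquad \bfS={}^c\bfU\cap\bfU^-.
\]
Let $\caA$ be the apartment of $\bfT$ in the building of the adjoint group $\bfG^{\ad}$ over $\breve k$. The element $b$ is basic, and $b\sigma$ has a unique fixed point $\bfx\in\caA$ (Section~\ref{sec:coxeter}). Thus $F$ is the Frobenius of $k$-forms $\bfG_b,\bfT_c$ of $\bfG,\bfT$, and of an $\caO_k$-form $\caG_{\bfx,b}$ of the parahoric group scheme $\caG_\bfx$. Let $\bfS_\bfx$ be the closure of $\bfS$ in $\caG_\bfx$. The integral spaces are
\[
\dot X^{\caG_\bfx}_{c,b}=\{g\in L^+\caG_\bfx: g^{-1}F(g)\in L^+\bfS_\bfx\},
\qquad
X^{\caG^{\ad}_\bfx}_{c,b}=\dot X^{\caG^{\ad}_\bfx}_{c,b}/\bfT^{\ad}_c(k).
\]
Both are affine schemes, and the quotient is the same for the pro-\'etale and the arc-topology (Section~\ref{sec:integral}).

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\bfG$ be any unramified reductive group, $c$ any Coxeter element and $b$ any lift of $c$. There are isomorphisms
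\begin{align}
X_c(b)&\cong\coprod_{\gamma\in\bfG_b^{\ad}(k)/\caG^{\ad}_{\bfx,b}(\caO_k)}\gamma X^{\caG_\bfx^{\ad}}_{c,b},\label{eq:main1}\\
\dot X_b(b)&\cong\coprod_{\gamma\in\bfG_b(k)/\caG_{\bfx,b}(\caO_k)}\gamma\dot X^{\caG_\bfx}_{c,b},\label{eq:main2}
\end{align}
equivariant for $\bfG_b(k)$ and for $\bfG_b(k)\times\bfT_c(k)$, respectively.
\end{thm}

The actions are induced by left and right multiplication. In \cite{Iva23b} the space $\dot X_b(b)$ is written $\dot X_{\bar c}(b)$, with $\bar c$ the class of $b$. Theorem~1.1 there is the case where $\bfG$ is classical and $c$ is a special Coxeter element. As in that paper, one obtains the following consequence.

\begin{cor}\label{cor:schemes}
For every basic $b\in\bfG(\breve k)$ and every lift $\dot c$ of $c$, each of $X_c(b)$ and $\dot X_{\dot c}(b)$ is empty or isomorphic to a space as in Theorem~\ref{thm:main}. In particular, both are disjoint unions of affine schemes.
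\end{cor}

The proof of the theorem has two parts. First, a cross section theorem identifies $\dot X_b(b)$ with the space of all $g\in L\bfG$ such that $y=g^{-1}F(g)$ lies in $L\bfS$. Second, such a $y$ is automatically integral. This is the main difficulty, and we settle it as follows. If $y$ is not integral, we move from $\bfx$ along a suitable ray in $\caA$ to the first point fixed by $y$. For the norm attached to that point, one diagonal entry dominates the action of $yb\sigma$ on a lowest weight representation and forces its powers to be unbounded. This is impossible, since $yb\sigma$ is conjugate to $b\sigma$. Both parts rest on the elementary identity \eqref{eq:key}.

In \cite{Iva23b}, integrality is proved by computing with cyclic vectors of isocrystals in six families of groups, and the general classical group is reached through a chain of reductions. Nie \cite{Nie23} deduces it from a description of the intersection of the cross section with every $\sigma$-conjugacy class. His proof passes to a ramified extension, uses Lusztig's results on Coxeter elements and the big cell, changes $c$ by cyclic shifts, and follows valuations through an iterative conjugation procedure, which terminates by a theorem of Malten. We need none of these steps, but we do not recover his results on non-basic classes. (A further proof is mentioned in \cite[Remark~0.10]{Nie23}; we have not been able to compare it with ours.)

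Some ideas behind our estimate are borrowed. The identity \eqref{eq:key} is classical for split groups, and an equivalent formula appears in \cite[Lemma~1.3]{Nie23}. Reading off the coordinates of the cross section from fundamental representations goes back to Steinberg \cite[Section~7]{Ste65}. The motion along a ray is analogous to the rescaling used to compute the slope of an oper; see \cite{CK14}.

\subsection{A related result}
The cross section theorem originates in \cite[8.9]{Ste65} and \cite{HL12}. Its loop version is proved type by type in \cite[Proposition~5.3]{Iva23b}, and for all Coxeter elements, by reduction to a single one, in \cite[Proposition~3.1]{IN24}. Nie, Tan and Yu \cite[Theorem~1.4]{NTY25} found a very short argument for the \emph{convex} elements of Ivanov and Nie. They conjectured that all twisted Coxeter elements are convex, and proved this under an additional hypothesis \cite[Conjecture~4.1, Proposition~4.2]{NTY25}. Proposition~\ref{prop:convex}, applied to $c\sigma$ and to its inverse, proves their conjecture in a few lines. It uses the Euler form, familiar in the untwisted case from quiver representations and Coxeter combinatorics; see \cite[Section~3]{RS11}.

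\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard facts that we use and proves \eqref{eq:key}. Section~\ref{sec:cross} treats the cross section. Section~\ref{sec:dec} deduces Theorem~\ref{thm:main} from the integrality statement, which is proved in Section~\ref{sec:estimate}. No result of \cite{Iva23b,Nie23,IN24,NTY25,HL12} is assumed.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Loop functors}\label{sec:loops}
Let $\varpi$ be a uniformizer of $k$ and $\mathbb F_q$ its residue field. The letter $R$ denotes a perfect $\overline{\mathbb F}_q$-algebra, and $\bW(R)$ its $\varpi$-adically complete flat lift to $\caO_k$. Then $LX(R)=X(\bW(R)[1/\varpi])$ and $L^+\mathcal X(R)=\mathcal X(\bW(R))$. The letter $E$ denotes a field $\bW(\mathfrak f)[1/\varpi]$ with $\mathfrak f\supseteq\overline{\mathbb F}_q$ algebraically closed. It has the valuation $\ord$ with $\ord\varpi=1$, and the absolute value $e^{-\ord}$.

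Sheaves are taken for the arc-topology. Perfect schemes are sheaves \cite[Theorem~5.16]{BM21}, and a locally profinite group $H$ is viewed as the sheaf $R\mapsto C^0(|\Spec R|,H)$. We use the following facts.

\begin{itemize}
\item[(L1)] If $X$ is quasi-projective, then $LX$ is a sheaf. The map $L\bfG\to L(\bfG/\bfB)$ is a surjection of sheaves \cite[Theorem~A and Section~6]{Iva23a}.

\item[(L2)] An element $a=\sum_j[a_j]\varpi^j$ of $\bW(R)[1/\varpi]$ lies in $\varpi^m\bW(R)$ if and only if $\ord a\geq m$ at all geometric points of $\Spec R$, because $R$ is reduced. The locus $\ord a\geq m$ is closed. If $a$ is a unit, the same applies to $a^{-1}$, so $\ord a$ is locally constant. Hence each point of $L\bfT$ is locally of the form $\varpi^\mu t_0$ with $\mu\in X_*(\bfT)$ and $t_0\in L^+\caT$, where $\caT$ is the $\caO_k$-torus extending $\bfT$.

\item[(L3)] The ring of $\sigma$-invariants of $\bW(R)[1/\varpi]$ is $C^0(|\Spec R|,k)$. Hence the $F$-fixed subsheaves of $L\bfG$ and $L\bfT$ are $\bfG_b(k)$ and $\bfT_c(k)$.

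\item[(L4)] On $L^+\caG_\bfx$ and on $L^+\caT$, the map $g\mapsto g^{-1}F(g)$ is a pro-\'etale cover. This is Lang's theorem, applied modulo each power of $\varpi$.
\end{itemize}

\subsection{Groups}\label{sec:groups}
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of roots and $\Phi^\vee$ the set of coroots. Choose a reductive $\caO_k$-model $\caG$ of $\bfG$ containing $\caT$. It corresponds to a $\sigma$-fixed hyperspecial point $\bfo\in\caA$. Choose parametrizations $u_\alpha$ of its root subgroups over $\caO_{\breve k}$. For $\bfz\in\caA$ put
\[
U_{\alpha,\bfz}=\{u_\alpha(a): a\in E,\ \ord a+\langle\alpha,\bfz-\bfo\rangle\geq0\}.
\]
We recall three facts from Bruhat--Tits theory \cite{Tit79,BT84}.

\begin{itemize}
\item[(B1)] The group $\bfN(E)$ acts on $\caA$. It is generated by $\bfN(E)\cap\caG(\caO_E)$, which fixes $\bfo$, and the elements $\varpi^\eta$ with $\eta\in X_*(\bfT)$, which translate by $-\eta$.

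\item[(B2)] For $a\in E^\times$ one has $u_\alpha(a)=u'\dot su''$, where $u',u''\in\bfU_{-\alpha}(E)$, and $\dot s\in\bfN(E)$ lifts $s_\alpha$ and fixes all $\bfz$ with $\ord a+\langle\alpha,\bfz-\bfo\rangle=0$. This is a computation in $\mathbf{SL}_2$.

\item[(B3)] The scheme $\bfS_\bfx$ is the product of the closures in $\caG_\bfx$ of the root subgroups of $\bfS$. The closure of $\bfU_\alpha$ is an affine line whose group of $\caO_E$-points is $U_{\alpha,\bfx}$.
\end{itemize}

We also use the Kottwitz homomorphism $\kappa\colon\bfG(E)\to\pi_1(\bfG)=X_*(\bfT)/\bZ\Phi^\vee$; see \cite[Section~7]{Kot97}. It commutes with $\sigma$, is trivial on unipotent subgroups and on $\caT(\caO_E)$, and sends $\varpi^\mu$ to the class of $\mu$.

\subsection{Coxeter elements}\label{sec:coxeter}
Put $f=c\sigma$, acting on characters and cocharacters. Fix an inner product on $\bR\Phi$ invariant under $W$ and $\sigma$. Write $c=s_1\cdots s_r$ with $s_i=s_{\alpha_i}$, so that $\alpha_1,\dots,\alpha_r$ represent the $\sigma$-orbits of simple roots. Let $\omega_i\in\bR\Phi$ be the sum of the fundamental weights attached to the roots in the orbit of $\alpha_i$, and let
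\[
\beta_i=s_1\cdots s_{i-1}(\alpha_i)\in\alpha_i+\textstyle\sum_{j<i}\bZ\alpha_j .
\]
The $\beta_i$ are linearly independent positive roots. As $s_1\cdots s_r$ is reduced, the set $\Phi^-\cap f\Phi^+$ of roots of $\bfS$ is $\{-\beta_1,\dots,-\beta_r\}$. Since $\sigma\omega_i=\omega_i$ and $s_j\omega_i=\omega_i-\delta_{ij}\alpha_i$, we have
\begin{equation}\label{eq:key}
(1-f)\,\omega_i=\beta_i .
\end{equation}

\begin{lm}\label{lm:coxeter}\leavevmode
\begin{enumerate}
\item The map $1-f$ is invertible on $\bR\Phi$.
\item For $\alpha\in\Phi^+$ there is a least integer $n(\alpha)\geq1$ with $f^{n(\alpha)}\alpha\in\Phi^-$, and $f^{n(\alpha)}\alpha=-\beta_i$ for some $i$.
\item If $\bfG$ is adjoint, then $\bZ\Phi^\vee\subseteq(1-f)X_*(\bfT)$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Suppose $fv=v$. By \eqref{eq:key}, $v$ is orthogonal to all $\beta_i$, hence to all $\alpha_i$. So $v$ is fixed by $c$, and therefore by $\sigma$. It is then orthogonal to all simple roots, so $v=0$.

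(ii) By (i), the $f$-orbit of $\alpha$ has sum zero, so it contains a negative root. The first one lies in $\Phi^-\cap f\Phi^+$.

(iii) By (ii) and \eqref{eq:key}, every root has the form $\pm(1-f)f^{-n}\omega_i$. Apply this to the dual root system, whose weight lattice is $X_*(\bfT)$.
\end{proof}

By (i), $b\sigma$ has exactly one fixed point in $\caA$. Also, the Newton point of $b$ is represented by an $f$-invariant rational cocharacter, which is central by (i). So $b$ is basic.

\subsection{The integral spaces}\label{sec:integral}
From now on write $Y^+=\dot X^{\caG_\bfx}_{c,b}$ and $K=\caG_{\bfx,b}(\caO_k)$. The scheme $Y^+$ is closed in $L^+\caG_\bfx$, hence affine, and is stable under left multiplication by $K$.

Suppose $\bfG$ is adjoint. Then $X_*(\bfT)^f=0$, so $\bfT_c(k)=\caT(\caO_{\breve k})^F$, and this group acts on $Y^+$ by right multiplication. Let $Y_m^+$ be the analogue of $Y^+$ modulo $\varpi^m$. The finite group $T_m=\caT(\caO_{\breve k}/\varpi^m)^F$ acts freely on the affine scheme $Y_m^+$, so $Y_m^+\to Y_m^+/T_m$ is a finite \'etale torsor with affine base. In the limit, $Y^+$ is a pro-\'etale $\bfT_c(k)$-torsor over the affine scheme $\varprojlim_m Y_m^+/T_m$. This scheme therefore represents $Y^+/\bfT_c(k)$ in both the pro-\'etale and the arc-topology.

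\section{Convexity and Steinberg's cross section}\label{sec:cross}

\subsection{Convexity}
For $m\geq0$ put $\Phi_m=\{\alpha\in\Phi^+: n(\alpha)\leq m\}$.

\begin{prop}\label{prop:convex}
A root which is a non-negative linear combination of elements of $\Phi_m$ belongs to $\Phi_m$.
\end{prop}

\begin{proof}
Such a root $\gamma$ is positive. Suppose $n(\gamma)>m$, and consider the linear form $\ell(v)=((1-f)^{-1}v,\gamma)$ on $\bR\Phi$. Let $\alpha\in\Phi_m$, say $f^n\alpha=-\beta_i$ with $n=n(\alpha)$. By \eqref{eq:key} we have $(1-f)^{-1}\alpha=-f^{-n}\omega_i$. Since $\omega_i$ is dominant and $f^n\gamma$ is positive,
\[
\ell(\alpha)=-(\omega_i,f^n\gamma)\leq0 .
\]
Hence $\ell(\gamma)\leq0$. But if we write $\gamma=v-fv$, then $\ell(\gamma)=(v,v-fv)=\frac12(\gamma,\gamma)>0$.
\end{proof}

\subsection{The cross section}
Given $R$, write $U=L\bfU(R)$ and $S=L\bfS(R)$. The following argument is that of \cite[Theorem~1.4]{NTY25}, carried over to loop groups.

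\begin{prop}\label{prop:cross}
For each $h\in U\cdot F(U)$ there is a unique $u\in U$ with $u^{-1}hF(u)\in S$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:convex} and the commutator relations, the product of the groups $L\bfU_\alpha(R)$ for $\alpha\in\Phi_m$, taken in any order, is a subgroup $U_m$ independent of the order. We have $U_0=1$, $F(U_1)=S$, and $U_m=U$ for large $m$. If $n(\alpha)\geq2$, then $n(f\alpha)=n(\alpha)-1$. Hence $F(U_m)\subseteq U_{m-1}S$ for $m\geq1$.

\emph{Existence.} If $h=u_1F(u_2)$, then $u_1^{-1}hF(u_1)=F(u_2u_1)$. So we may assume $h=F(v)$ with $v\in U_m$ for some $m\geq1$. If $m\geq2$, write $v=v'v''$, where $v'$ is a product of root elements with $n(\alpha)=m$ and $v''\in U_{m-1}$. Then $u=F(v')$ lies in $U_{m-1}$, and
\[
u^{-1}hF(u)=F(v''u)\in F(U_{m-1}).
\]
Repeating this step, we arrive in $F(U_1)=S$.

\emph{Uniqueness.} It suffices to show that $u^{-1}yF(u)=y'$ with $y,y'\in S$ forces $u=1$. If $u\in U_m$ with $m\geq1$, then $u=yF(u)y'^{-1}\in F(U_m)\subseteq U_{m-1}S$. As $S\cap U=1$, we get $u\in U_{m-1}$. By induction, $u=1$.
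\end{proof}

\subsection{Another description of the Deligne--Lusztig spaces}
Consider the sheaf
\[
Y=\{g\in L\bfG: g^{-1}F(g)\in L\bfS\}.
\]
The groups $\bfG_b(k)$ and $\bfT_c(k)$ act on it by left and right multiplication, respectively.

\begin{prop}\label{prop:Y}\leavevmode
\begin{enumerate}
\item The map $g\mapsto g\bfU$ is an equivariant isomorphism $Y\cong\dot X_b(b)$.
\item If $\bfG$ is adjoint, $g\mapsto g\bfB$ induces an equivariant isomorphism $Y/\bfT_c(k)\cong X_c(b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Equivariance is clear. Let $g\in L\bfG(R)$, and note that $g^{-1}b\sigma(g)=g^{-1}F(g)\,b$. Multiplication identifies $(\bfU\cap{}^c\bfU^-)\times\bfT\times{}^c\bfU$ with the scheme $(\bfB b\bfB)b^{-1}$. Therefore $g\bfB\in X_c(b)(R)$ if and only if
\[
g^{-1}F(g)\in U\,\tau(g)\,F(U)
\]
for some $\tau(g)\in L\bfT(R)$, which is then unique. Likewise, $g\bfU\in\dot X_b(b)(R)$ if and only if this holds with $\tau(g)=1$. For $t\in L\bfT(R)$ and $u\in U$ we have
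\begin{equation}\label{eq:tau}
\tau(gtu)=t^{-1}\tau(g)F(t).
\end{equation}

(i) Torsors under the split unipotent group $\bfU$ over an affine scheme are trivial, so $L(\bfG/\bfU)(R)=L\bfG(R)/U$. By Proposition~\ref{prop:cross}, each coset $gU$ in $\dot X_b(b)(R)$ contains exactly one point of $Y(R)$. Conversely, $Y$ maps into $\dot X_b(b)$ because $S\subseteq F(U)$.

(ii) Suppose $g$ and $gtu$ both lie in $Y(R)$. Then $F(t)=t$ by \eqref{eq:tau}. So $gt\in Y(R)$, and $u=1$ by (i). In view of (L3), this proves injectivity.

Surjectivity can be checked locally. By (L1) and (L2), we may take a point of $X_c(b)$ of the form $g\bfB$, with $\tau(g)=\varpi^\mu t_0$ and $t_0\in L^+\caT(R)$. Applying $\kappa$ at a geometric point, we see that the class of $\mu$ in $\pi_1(\bfG)$ is $(\sigma-1)\kappa(g)=(f-1)\kappa(g)$. By Lemma~\ref{lm:coxeter}(iii), it follows that $\mu=(1-f)\eta$ for some $\eta\in X_*(\bfT)$. By (L4), locally there is $t\in L^+\caT(R)$ with $t^{-1}F(t)=t_0^{-1}$. Then $\tau(g\varpi^\eta t)=1$ by \eqref{eq:tau}, so $g\bfB$ lifts to $Y$ by (i).
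\end{proof}

\section{Decomposition into integral pieces}\label{sec:dec}

The following statement is proved in Section~\ref{sec:estimate}.

\begin{prop}\label{prop:integral}
Let $g\in\bfG(E)$. If $y=g^{-1}F(g)$ lies in $\bfS(E)$, then it lies in $\bfS_\bfx(\caO_E)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the natural map
\begin{equation}\label{eq:dec}
\coprod_{\gamma\in\bfG_b(k)/K}\gamma Y^+\longrightarrow Y
\end{equation}
is an isomorphism. Since $\bfG_b(k)\cap\caG_\bfx(\caO_E)=K$, distinct translates have no geometric point in common. So the map is injective.

Let $g\in Y(R)$ and $y=g^{-1}F(g)$. By Proposition~\ref{prop:integral}, (B3) and (L2), we have $y\in L^+\bfS_\bfx(R)$. By (L4), after passing to a cover of $R$, we can write $y=h^{-1}F(h)$ with $h\in L^+\caG_\bfx(R)$. Then $h\in Y^+(R)$, and $gh^{-1}$ is fixed by $F$. By (L3), $gh^{-1}$ is a continuous map $|\Spec R|\to\bfG_b(k)$. As $K$ is open, locally on $\Spec R$ this map takes values in a single coset $\gamma K$, and there $g$ lies in $\gamma Y^+$. So \eqref{eq:dec} is surjective.

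Now \eqref{eq:main2} follows from Proposition~\ref{prop:Y}(i). Both sides of \eqref{eq:main1} depend only on $\bfG^{\ad}$ and the image of $b$, so for \eqref{eq:main1} we may assume that $\bfG$ is adjoint. Then $\bfT_c(k)$ preserves each $\gamma Y^+$ (Section~\ref{sec:integral}). Divide \eqref{eq:dec} by $\bfT_c(k)$ and apply Proposition~\ref{prop:Y}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schemes}]
Replacing $b$ by a $\sigma$-conjugate only translates the two spaces. Two basic elements are $\sigma$-conjugate if and only if they have the same image under $\kappa$ in the coinvariants $\pi_1(\bfG)_{\langle\sigma\rangle}$; see \cite[Section~5]{Kot85}. The lifts of $c$ are basic and $\kappa$ maps them onto $\pi_1(\bfG)$, so $b$ is $\sigma$-conjugate to one of them. This settles the case of $X_c(b)$. If $\dot X_{\dot c}(b)\neq\varnothing$, then $g^{-1}b\sigma(g)\in\bfU(E)\dot c\bfU(E)$ for some $E$ and some $g\in\bfG(E)$. Applying $\kappa$ shows that $b$ is $\sigma$-conjugate to $\dot c$, so $\dot X_{\dot c}(b)\cong\dot X_{\dot c}(\dot c)$.
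\end{proof}

\section{An estimate via lowest weight vectors}\label{sec:estimate}

It remains to prove Proposition~\ref{prop:integral}. Write $y=y_1\cdots y_r$ with $y_j=u_{-\beta_j}(a_j)$. By (B3), we must show that $y_j\in U_{-\beta_j,\bfx}$ for all $j$. Suppose that this fails.

\subsection{Choice of a point}
Let $\rho^\vee$ be half the sum of the positive coroots. By Lemma~\ref{lm:coxeter}(i) there is $\xi\in\bR\Phi^\vee$ with $f^{-1}\xi-\xi=\rho^\vee$. By \eqref{eq:key},
\[
\langle-\beta_j,\xi\rangle=\langle f\omega_j-\omega_j,\xi\rangle=\langle\omega_j,\rho^\vee\rangle>0\qquad\text{for all }j.
\]
So the continuous function $\varepsilon\mapsto\min_j\big(\ord a_j+\langle-\beta_j,\bfx+\varepsilon\xi-\bfo\rangle\big)$ tends to $+\infty$ with $\varepsilon$. By assumption it is negative at $0$, so it vanishes at some $\varepsilon>0$. Put $\bfz=\bfx+\varepsilon\xi$, and fix an index $i$ at which the minimum is attained. Then
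\begin{equation}\label{eq:z}
y_j\in U_{-\beta_j,\bfz}\ \text{ for all }j,\qquad
\ord a_i+\langle-\beta_i,\bfz-\bfo\rangle=0,\qquad
(b\sigma)^{-1}\bfz=\bfz+\varepsilon\rho^\vee .
\end{equation}

\subsection{Choice of a representation}
Choose an integer $d\geq1$ such that $\lambda=-d\omega_i$ lies in $\bZ\Phi$. This weight is antidominant. It is also $\sigma$-invariant, so it defines a character over $\caO_k$ of the Borel subgroup $\mathcal B\subseteq\caG$ extending $\bfB$. The induced representation $\Lambda=\Ind_{\mathcal B}^{\caG}\lambda$ is a finite free $\caO_k$-module, and $V=\Lambda\otimes_{\caO_k}E$ has lowest weight $\lambda$; see \cite[II.2.2, II.2.6]{Jan03}. That is, $V_\lambda\neq0$, and every other weight of $V$ is obtained from $\lambda$ by adding positive roots. The Frobenius $\sigma$ acts semilinearly on $V$, with $\sigma(hv)=\sigma(h)\sigma(v)$ for $h\in\bfG(E)$.

Let $\|\cdot\|$ be the norm on $V$ defined by the lattice $\Lambda\otimes\caO_E$, which is the direct sum of its weight spaces. Write $v_\mu$ for the component of $v$ of weight $\mu$. For $\bfz'\in\caA$ put
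\[
\|v\|_{\bfz'}=\max_\mu\, e^{-\langle\mu,\bfz'-\bfo\rangle}\|v_\mu\| .
\]
These ultrametric norms are all equivalent. Recall that
\begin{equation}\label{eq:exp}
u_\alpha(a)v=v+\sum_{m\geq1}a^mX_{\alpha,m}v,
\end{equation}
where the operator $X_{\alpha,m}$ preserves the lattice and shifts weights by $m\alpha$.

\begin{lm}\label{lm:norms}
Let $\bfz'\in\caA$ and $v\in V$.
\begin{enumerate}
\item If $h\in\bfN(E)$ or $h=\sigma$, then $\|hv\|_{h\bfz'}=\|v\|_{\bfz'}$.
\item If $u\in U_{\alpha,\bfz'}$, then $\|uv\|_{\bfz'}=\|v\|_{\bfz'}$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) We use (B1). Both $\sigma$ and the elements of $\bfN(E)\cap\caG(\caO_E)$ fix $\bfo$, preserve the lattice and permute the weight spaces, so the claim holds for them. The element $\varpi^\eta$ multiplies $\|v_\mu\|$ by $e^{-\langle\mu,\eta\rangle}$ and translates $\bfz'$ by $-\eta$, and these two effects cancel.

(ii) Each term in \eqref{eq:exp} has norm at most $\|v\|_{\bfz'}$. Apply this to $u$ and to $u^{-1}$.
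\end{proof}

\begin{lm}\label{lm:entry}
For $v\in V_{f\lambda}$ we have $\|(yv)_\lambda\|_\bfz=\|v\|_\bfz$.
\end{lm}

\begin{proof}
By \eqref{eq:key} we have $\lambda=f\lambda-d\beta_i$. Expand $y_1\cdots y_rv$ using \eqref{eq:exp}. Since the $\beta_j$ are linearly independent, we get $(yv)_\lambda=(y_iv)_\lambda$.

The weights $\lambda$ and $f\lambda$ have the same length and differ by a non-zero multiple of $\beta_i$, so $s_{\beta_i}$ interchanges them. By (B2) and \eqref{eq:z}, we can write $y_i=u'\dot su''$, where $u',u''\in\bfU_{\beta_i}(E)$ and $\dot s$ is a lift of $s_{\beta_i}$ fixing $\bfz$. For $m\geq1$, the character $f\lambda+m\beta_i=s_{\beta_i}(\lambda-m\beta_i)$ is not a weight of $V$. Hence $u''v=v$. Next, $\dot sv$ lies in $V_\lambda$, and $u'$ only adds terms of other weights to it. Thus $(y_iv)_\lambda=\dot sv$, which has norm $\|v\|_\bfz$ by Lemma~\ref{lm:norms}(i).
\end{proof}

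\subsection{Proof of Proposition~\ref{prop:integral}}
Consider the semilinear operator
\[
\theta=yb\sigma=g^{-1}\circ b\sigma\circ g
\]
on $V$. By Lemma~\ref{lm:norms}(i), $b\sigma$ is an isometry for $\|\cdot\|_\bfx$. So for each $v\in V$ the sequence $\theta^mv=g^{-1}(b\sigma)^mgv$ is bounded.

On the other hand, Lemma~\ref{lm:norms} and \eqref{eq:z} give
\begin{equation}\label{eq:growth}
\|\theta v\|_\bfz=\|b\sigma v\|_\bfz=\|v\|_{\bfz+\varepsilon\rho^\vee}
=\max_\mu\, e^{-\varepsilon\langle\mu,\rho^\vee\rangle}\|v_\mu\|_\bfz .
\end{equation}
The factor $C=e^{-\varepsilon\langle\lambda,\rho^\vee\rangle}$ is greater than $1$, and strictly greater than the factors of all other weights. Call a non-zero vector $v$ \emph{leading} if $\|v_\lambda\|_\bfz=\|v\|_\bfz$. For such a vector, \eqref{eq:growth} and Lemma~\ref{lm:entry}, applied to $b\sigma(v_\lambda)\in V_{f\lambda}$, give
\[
\|\theta v\|_\bfz=C\|v\|_\bfz,\qquad
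\|(\theta(v_\lambda))_\lambda\|_\bfz=C\|v\|_\bfz,\qquad
\|\theta(v-v_\lambda)\|_\bfz<C\|v\|_\bfz .
\]
By the ultrametric inequality, $\|(\theta v)_\lambda\|_\bfz=C\|v\|_\bfz$, so $\theta v$ is again leading. Starting from any non-zero $v\in V_\lambda$, we obtain $\|\theta^mv\|_\bfz=C^m\|v\|_\bfz$ for all $m\geq0$. This contradicts boundedness, and completes the proofs of Proposition~\ref{prop:integral} and Theorem~\ref{thm:main}. \qed

\end{document}
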